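# A short proof and a closed form for the intermittent communication rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In intermittent communication, idle symbols are inserted into a codeword at positions unknown to the receiver, and the result is sent over a discrete memoryless channel. Khoshnevisan and Laneman proved that "decoding from pattern detection" achieves the rate $I(P,W)-f(P,W,\alpha)$, where $f$ is defined by a nested optimization over partial divergences. We give a short proof for the same decoder and every intermittent process they allow. The error analysis uses the weak law of large numbers, the union bound, and the fact that a product distribution has total mass one. The proof also solves the optimization: $f=\alpha H(S\mid Y)$, where $S$ indicates whether a time slot carries a codeword symbol and $Y$ is the output in that slot.

## 1. The theorem

Logarithms are natural, $h$ is the binary entropy function, and $D$ is relative entropy. The *type* of a word is its empirical distribution. Two vectors are *$\mu$-close* if they differ by at most $\mu$ in every coordinate.

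### The channel

Let $W$ be a memoryless channel with finite input and output alphabets $\mathcal X$ and $\mathcal Y$, and write $W_x=W(\cdot\mid x)$. For an input distribution $P$, let $PW$ be the output distribution and $I(P,W)$ the mutual information. Fix an idle symbol $\star\in\mathcal X$ and a number $\alpha\ge1$.

For codeword length $k$, an *intermittent process* chooses a length $N\ge k$ and a $k$-subset $A^*\subseteq\{1,\dots,N\}$, independently of the message, codebook and channel noise. Its law is arbitrary, except that $N/k\to\alpha$ in probability. The codeword is written in order on $A^*$, the other positions are filled with $\star$, and the result is sent through $W$. The receiver sees the output $Y^N$ but not $A^*$.

A rate $R$ is *achievable* if there are codes with $\lceil e^{kR}\rceil$ messages whose average error probability tends to zero as $k\to\infty$.

### Decoding from pattern detection

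The decoder of [1] has as parameters an input distribution $P$ and a small tolerance $\mu>0$. On receiving $y\in\mathcal Y^n$, it declares an error unless $|n/k-\alpha|<\mu$. Otherwise it runs through the $k$-subsets $A\subseteq\{1,\dots,n\}$, called *patterns*, and applies two tests.

1. The pattern $A$ *passes* if the type of $y_A$ is $\mu$-close to $PW$ and the type of $y_{A^c}$ is $\mu$-close to $W_\star$.
2. A word $c\in\mathcal X^k$ of type $\hat P$ *matches* $A$ if the joint type of $(c,y_A)$ is $\mu$-close to $\hat P(x)W(b\mid x)$.

The decoder stops at the first passing pattern matched by the codeword of exactly one message, and outputs that message. If there is no such pattern, it declares an error. In the degenerate case $\alpha=1$, the test on $y_{A^c}$ is omitted.

### The rate

The *partial divergence* is

$$
d_\rho(V\|V')=\min_{\rho Q_1+(1-\rho)Q_2=V}\bigl\{\rho D(Q_1\|V')+(1-\rho)D(Q_2\|V)\bigr\},
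$$

where $Q_1,Q_2$ range over probability distributions. Put

$$
f(P,W,\alpha)=\max_{\substack{\beta,\rho\in[0,1]\\ \rho=(\alpha-1)\beta}}
\Bigl\{h(\rho)+(\alpha-1)h(\beta)-d_\rho(PW\|W_\star)-(\alpha-1)d_\beta(W_\star\|PW)\Bigr\}. \tag{1}
$$

Terms with coefficient zero are zero, so $f(P,W,1)=0$. The range of $\beta$ printed in [1] is larger, but the extra values make an entropy term $-\infty$ under that paper's convention.

**Theorem** (Khoshnevisan and Laneman [1, Theorem 3 and Remark 1]). *For every intermittent process with $N/k\to\alpha$ in probability, decoding from pattern detection achieves every rate less than*

$$
\max_P\,\bigl(I(P,W)-f(P,W,\alpha)\bigr)^+ .
$$

## 2. Previous work and what is new

The only previous proof I know is that of Khoshnevisan and Laneman, developed in [1, 2, 3]. It has four parts:

- It sorts the patterns by their overlap with the true pattern.
- It estimates the probability that a pattern with a given overlap passes. This uses a two-source version of Sanov's theorem, proved by the method of types.
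- It applies a packing lemma to the second test.
- It sums over the overlaps using Stirling's formula, which produces (1).

The proof below needs none of these steps. It fixes the received word and bounds, in one sum, the probability of all words the decoder could accept (Lemma 1). The true pattern plays no part in this bound. Random output lengths and zero channel probabilities are covered by the same calculation.

The resulting rate has an explicit formula. Lemma 2 shows by the chain rule that it equals $I(P,W)-f(P,W,\alpha)$. That lemma is needed only because the theorem is stated in terms of (1). Together they show that the rate in the theorem is the positive part of

$$
\alpha\Bigl[\ \max_{P':\,P'(\star)\ge1-1/\alpha} I(P',W)\;-\;h(1/\alpha)\Bigr]. \tag{2}
$$

To my knowledge, this proof, Lemma 2 and formula (2) are new. The value of the rate is the same as in [1].

The tools are classical. Random coding is due to Shannon [4], and bounding a set by weights that sum to one is the usual argument for the size of a typical set [5]. Two related ideas appear in work on other insertion models:

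- Venkataramanan, Tatikonda and Ramchandran [6] study binary decoders that recover the insertion pattern as well as the codeword. Their multi-letter rates have the form "input entropy minus the entropy of input and pattern given the output", as (3) below does.
- Con, Doron and Ribeiro [7] bound, for each fixed received word, the probability that a random Markov codeword is a subsequence of it. They use this for binary list decoding.

No result of [1, 2, 3, 6, 7] is used in the proof.

## 3. The proof

Fix $P$. Let $\circ$ be a new letter marking an empty slot, and put $\mathcal U=\operatorname{supp}P\cup\{\circ\}$. We distinguish $\circ$ from $\star$ because a codeword may itself contain $\star$.

We model one time slot by three random variables.

- $U$ equals $x\in\operatorname{supp}P$ with probability $P(x)/\alpha$, and equals $\circ$ with probability $1-1/\alpha$.
- $Y$ is the output of $W$ on input $U$, with $\circ$ sent as $\star$.
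- $S$ is $0$ if $U=\circ$, and $1$ otherwise.

Define

$$
G=H(P)-\alpha H(U\mid Y)=I(P,W)-\alpha H(S\mid Y). \tag{3}
$$

The two expressions agree because $H(U\mid Y)=H(S\mid Y)+H(U\mid S,Y)$ and $\alpha H(U\mid S,Y)=H(P)-I(P,W)$.

### 3.1. Every rate below $G$ is achievable

Call $c\in(\operatorname{supp}P)^k$ *typical* if its type is $\mu$-close to $P$. Let $L(y)$ be the set of typical words that match some passing pattern of $y$. If $y$ fails the length test, put $L(y)=\varnothing$.

**Lemma 1.** *If $R'<G$ and $\mu$ is small enough, then $P^k(L(y))\le e^{-kR'}$ for every $k$ and every received word $y$.*

*Proof.* Put $\nu(u,b)=\alpha\Pr(U=u,Y=b)$, so that

$$
\nu(x,b)=P(x)W(b\mid x),\qquad \nu(\circ,b)=(\alpha-1)W_\star(b).
$$

For each $b\in\mathcal Y$, define a strictly positive distribution on $\mathcal U$ by

$$
r(u\mid b)=(1-\eta)\Pr(U=u\mid Y=b)+\eta/|\mathcal U|,
$$

where $0<\eta<1$. If $\Pr(Y=b)=0$, choose the conditional distribution arbitrarily. Define the finite numbers

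$$
\ell(x,b)=\log\frac{r(x\mid b)}{P(x)},\qquad \ell(\circ,b)=\log r(\circ\mid b).
$$

Fix $\eta$ small enough for the last inequality in

$$
\sum_{u,b}\nu(u,b)\ell(u,b)\ \ge\ H(P)-\alpha H(U\mid Y)+\alpha\log(1-\eta)\ >\ R'. \tag{4}
$$

Let $y\in\mathcal Y^n$ and $c\in L(y)$. Choose a passing pattern $A$ that $c$ matches. Form $z=z(c)\in\mathcal U^n$ by writing $c$ on $A$ and $\circ$ elsewhere, and put

$$
\tau(u,b)=\tfrac1k\,\#\{i:(z_i,y_i)=(u,b)\}.
$$

Since $c$ is typical and matches $A$, we have $|\tau(x,b)-\nu(x,b)|\le2\mu$. The vector $\tau(\circ,\cdot)$ is $n/k-1$ times the type of $y_{A^c}$, so the length test and the first test give $|\tau(\circ,b)-\nu(\circ,b)|\le\mu+(\alpha-1)\mu$. (For $\alpha=1$ the length test alone gives this.) Thus $\tau$ is $2\alpha\mu$-close to $\nu$, and

$$
\frac1k\log\frac{\prod_{i=1}^n r(z_i\mid y_i)}{P^k(c)}
=\sum_{u,b}\tau\,\ell\ \ge\ \sum_{u,b}\nu\,\ell-2\alpha\mu\sum_{u,b}|\ell|\ \ge\ R'.
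$$

By (4), the last inequality holds for all $\mu$ below a threshold that does not depend on $k$, $y$ or $c$.

The map $c\mapsto z(c)$ is injective, since erasing the letters $\circ$ recovers $c$. Therefore

$$
\sum_{c\in L(y)}P^k(c)\ \le\ e^{-kR'}\sum_{z\in\mathcal U^n}\prod_{i=1}^n r(z_i\mid y_i)\ =\ e^{-kR'}.\qquad\blacksquare
$$

Now let $0\le R<R'<G$, and fix $\mu$ as in Lemma 1. Draw $\lceil e^{kR}\rceil$ codewords independently from $P^k$ conditioned on being typical. For large $k$ the typical set has probability at least $1/2$, so the law of each codeword is at most $2P^k$ pointwise.

The decoder is correct unless one of two events occurs.

**(a) The length test fails, or $A^*$ does not pass, or the sent codeword does not match $A^*$.** Suppose first that the sent codeword has law $P^k$. Given $(N,A^*)$, the $k$ input–output pairs on $A^*$ are i.i.d. with law $P(x)W(b\mid x)$, and the other $N-k$ outputs are i.i.d. with law $W_\star$. Also $N/k\to\alpha$ in probability, so $N-k\to\infty$ in probability if $\alpha>1$. By the weak law of large numbers, event (a) has probability $o(1)$. Conditioning the codeword on being typical at most doubles this.

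**(b) The codeword of another message lies in $L(Y^N)$.** There are at most $e^{kR}$ other messages, and each of their codewords is independent of $Y^N$. By Lemma 1 and the union bound, event (b) has probability at most $2e^{kR}e^{-kR'}=o(1)$.

The error probability averaged over codebooks therefore tends to zero, and for each $k$ some codebook does at least as well as the average. So the decoder achieves every rate below $G$.

### 3.2. $G$ is the stated rate

**Lemma 2.** $f(P,W,\alpha)=\alpha H(S\mid Y)$.

*Proof.* Both sides vanish for $\alpha=1$, so let $\alpha>1$. The law of $Y$ given $S=s$ is $V_s$, where $V_1=PW$ and $V_0=W_\star$.

The two minima in (1) carry minus signs. Hence $f$ is a single maximum, over $\beta$, $\rho=(\alpha-1)\beta$, and decompositions

$$
V_1=\rho V_{10}+(1-\rho)V_{11},\qquad V_0=\beta V_{01}+(1-\beta)V_{00}.
$$

Such decompositions describe exactly the ways to adjoin a binary variable $T$ to $(S,Y)$. Here $\rho=\Pr(T=0\mid S=1)$, $\beta=\Pr(T=1\mid S=0)$, and $V_{st}$ is the law of $Y$ given $S=s$, $T=t$. The constraint $\rho=(\alpha-1)\beta$ says that $T$ has the same law as $S$. So (1) reads

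$$
\frac f\alpha=\max_T\Bigl\{H(T\mid S)-\sum_{s,t}\Pr(S=s,T=t)\,D(V_{st}\|V_t)\Bigr\}.
$$

Since $H(T)=H(S)$, we have $H(T\mid S)=H(S\mid T)$. Let $V'_t$ be the law of $Y$ given $T=t$. Splitting $\log(V_{st}/V_t)=\log(V_{st}/V'_t)+\log(V'_t/V_t)$ shows that the sum equals

$$
I(S;Y\mid T)+\sum_t\Pr(T=t)\,D(V'_t\|V_t),
$$

with the value $+\infty$ allowed. The expression in braces is therefore

$$
H(S\mid T,Y)-\sum_t\Pr(T=t)\,D(V'_t\|V_t)\ \le\ H(S\mid Y).
$$

Equality holds when $T$ is a conditionally independent copy of $S$ given $Y$. Indeed, $(T,Y)$ then has the law of $(S,Y)$, so $T$ is admissible and $V'_t=V_t$. Conditional independence gives $H(S\mid T,Y)=H(S\mid Y)$. $\blacksquare$

By (3) and Lemma 2, $G=I(P,W)-f(P,W,\alpha)$. Section 3.1 applies to every $P$, so **the theorem is proved.**

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. The closed form

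Let $P_\alpha=\frac1\alpha P+(1-\frac1\alpha)\delta_\star$ be the law of the channel input in one slot. Since $Y$ depends on $U$ only through this input, $I(U;Y)=I(P_\alpha,W)$. Also $\alpha H(U)=\alpha h(1/\alpha)+H(P)$. Substituting in (3) gives

$$
I(P,W)-f(P,W,\alpha)=G=\alpha\bigl[I(P_\alpha,W)-h(1/\alpha)\bigr]. \tag{5}
$$

As $P$ varies, $P_\alpha$ ranges over all distributions with mass at least $1-1/\alpha$ at $\star$. This proves (2). Computing the rate thus amounts to computing the capacity of $W$ under one linear input constraint.

For any binary-input channel and $\alpha\ge2$, we have $I(P_\alpha,W)\le H(P_\alpha)\le h(1/\alpha)$, so the rate in the theorem is zero. This explains the threshold $\alpha=2$ observed in [1] for the binary symmetric channel.

For the noiseless binary channel and $1\le\alpha\le2$, the uniform distribution is feasible in (2), so the rate is

$$
\alpha\bigl(\log2-h(1/\alpha)\bigr).
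$$

The same expression is the capacity of binary list decoding from an $(\alpha-1)$-fraction of insertions [7, Theorem 1.1].

### 4.2. The unconditioned i.i.d. codebook

We conditioned the codewords on being typical because the matching test does not check a word's type. The codebook in [1] is drawn from $P^k$ without conditioning. For a maximizing $P$, which is all the theorem requires, our proof covers that ensemble too.

Let $P$ maximize (5), and put $Q=P_\alpha W$. For $x,x'\in\operatorname{supp}P$, we can perturb $P$ by a small multiple of $\delta_x-\delta_{x'}$ of either sign. The derivative of (5) in that direction is $D(W_x\|Q)-D(W_{x'}\|Q)$, so it must vanish. Hence

$$
\sum_b W(b\mid x)\log\frac{\Pr(U=x\mid Y=b)}{P(x)}=D(W_x\|Q)-\log\alpha
$$

has the same value for every $x\in\operatorname{supp}P$.

Given any $c\in(\operatorname{supp}P)^k$, of type $\hat P$, put $\hat\nu(x,b)=\hat P(x)W(b\mid x)$ and $\hat\nu(\circ,b)=\nu(\circ,b)$. The last display has the same average under $\hat P$ as under $P$, so (4) holds with $\hat\nu$ in place of $\nu$. If $c$ matches a passing pattern, then $\tau$ is $2\alpha\mu$-close to $\hat\nu$, whether or not $c$ is typical.

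Lemma 1 therefore holds with all words in $(\operatorname{supp}P)^k$ allowed in the definition of $L(y)$. The estimates for events (a) and (b) then apply without conditioning.

## References

[1] M. Khoshnevisan and J. N. Laneman, "Intermittent communication," arXiv:1312.1421; *IEEE Transactions on Information Theory* 61 (2015). Numbering follows the revised arXiv version.

[2] M. Khoshnevisan and J. N. Laneman, "Achievable rates for intermittent communication," *Proc. IEEE International Symposium on Information Theory*, 2012.

[3] M. Khoshnevisan and J. N. Laneman, "Intermittent communication and partial divergence," *Proc. Allerton Conference on Communication, Control, and Computing*, 2012.

[4] C. E. Shannon, "A mathematical theory of communication," *Bell System Technical Journal* 27 (1948).

[5] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[6] R. Venkataramanan, S. Tatikonda and K. Ramchandran, "Achievable rates for channels with deletions and insertions," arXiv:1102.5112.

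[7] R. Con, D. Doron and J. Ribeiro, "The insertion list-decoding capacity and an improved bound on the deletion list-decoding capacity," arXiv:2607.03989, 2026.
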